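\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\mnc}{mnc}
\DeclareMathOperator{\sbr}{sbr}
\newcommand{\mnca}{\mnc_{\mathrm{ab}}}

\begin{document}

\title[Subgroups with few conjugates]
{The index of the centre in groups whose subgroups have few conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how large $|G:Z(G)|$ can be if all subgroups of $G$, or all abelian subgroups of $G$, have at most $n$ conjugates.
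Under the second condition we prove that $|G:Z(G)|\le n^{O(\log n)}$, and that this is best possible.
Under the first condition the index can still be as large as $n^{\alpha\log n/\log\log n}$ for a constant $\alpha>0$, so no polynomial bound exists.
For finite $p$-groups of class at most $c$ in which every subgroup has at most $p^k$ conjugates, we show that the maximum of $\log_p|G:Z(G)|$ has order of magnitude exactly $k^{2-1/(c+1)}$, for every $c\ge 2$.
\end{abstract}

\maketitle

\section{Introduction}

Many finiteness conditions in group theory express that the subgroups of a group are close to being normal.
One of the oldest is due to B.\,H.\ Neumann \cite{neu}, who proved that every subgroup of $G$ has finitely many conjugates if and only if $Z(G)$ has finite index in $G$.
Eremin \cite{ere} showed that it is enough to impose the condition on the abelian subgroups.
Both theorems lead to a quantitative problem: if the subgroups in question have at most $n$ conjugates, how large can $|G:Z(G)|$ be?

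Let us write
\[
\mnc(G)=\sup\{|G:N_G(H)|\mid H\le G\},
\]
and let $\mnca(G)$ be the same supremum taken over the abelian subgroups, so that $\mnca(G)\le\mnc(G)$.
If $G$ is a finite $p$-group and $\mnc(G)=p^k$, then $k$ is called the \emph{subgroup breadth\/} of $G$, and is denoted by $\sbr(G)$.

An explicit form of Neumann's theorem was obtained by Macdonald \cite{mac}.
For a $p$-group with $\mnc(G)=n=p^k$, his bound for $|G:Z(G)|$ is $n^{81(\log n)^2}$, so its exponent as a power of $p$ is cubic in $k$ (see also \cite[Section 2]{boh}).
We are not aware of any later improvement for arbitrary $k$.
Cutolo, Smith and Wiegold \cite{csw1} bounded the nilpotency class and the sizes of the conjugacy classes of a $p$-group in terms of its subgroup breadth.
The case $k=1$ was treated by the same authors \cite{csw2} and by Bohanon \cite{boh}: then $|G:Z(G)|\le p^3$ for odd $p$, and $|G:Z(G)|\le 16$ for $p=2$.
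This led Bohanon \cite[Conjecture 6.1]{boh} to predict that, in general,
\begin{equation}
\label{conjecture}
|G:Z(G)|\le
\begin{cases}
p^{3k}, & \text{if $p>2$,}\\
2^{3k+1}, & \text{if $p=2$.}
\end{cases}
\end{equation}
Thus the order of growth of the exponent was left anywhere between linear and cubic.

The main results of this paper are Theorems A, B and C below.
The first one improves Macdonald's bound, and needs only the abelian subgroups.
It gives the correct order of growth in Eremin's theorem.

\begin{thmA}
Let $G$ be a group with $\mnca(G)\le n$, where $n\ge 2$.
Then $|G:Z(G)|\le n^{190\log n}$.
If $G$ is a finite $p$-group and $n=p^k$, then $|G:Z(G)|\le p^{48k^2}$.
Both bounds are best possible up to the constants: for all $p$ and $k$, there is a finite $p$-group with $\mnca(G)\le p^k$ and $|G:Z(G)|\ge p^{\lfloor k/2\rfloor^2}$.
\end{thmA}

When all subgroups are taken into account, the answer depends on the nilpotency class.
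We determine it, up to a constant factor in the exponent, for every class.

\begin{thmB}
For every $c\ge 2$ there exist positive constants $\alpha_c$, $\beta_c$ and $k_c$ such that the following holds for all primes $p$ and all $k\ge k_c$.
The maximum of $\log_p|G:Z(G)|$, over the finite $p$-groups $G$ of class at most $c$ with $\sbr(G)\le k$, lies between
\[
\alpha_c\,k^{2-\frac{1}{c+1}}
\qquad\text{and}\qquad
\beta_c\,k^{2-\frac{1}{c+1}}.
\]
\end{thmB}

In particular, the order of magnitude for class $2$ is $k^{5/3}$.
Hence (\ref{conjecture}) is false, and remains false if $3k$ is replaced by any linear function of $k$.
By letting the class grow like $\log k$, we come within a logarithmic factor of the exponent in Theorem A.

\begin{thmC}
There exist positive constants $\alpha$ and $k_0$ such that, for all primes $p$ and all $k\ge k_0$, there is a finite $p$-group $G$ with $\sbr(G)\le k$ and $|G:Z(G)|\ge p^{\alpha k^2/\log k}$.
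\end{thmC}

Let $\zeta(n)$ be the best bound in Neumann's theorem, that is, the largest value of $|G:Z(G)|$ among all groups with $\mnc(G)\le n$.
Theorem A and the case $p=2$ of Theorem C yield
\[
n^{\alpha'\log n/\log\log n}\le\zeta(n)\le n^{190\log n}
\]
for some $\alpha'>0$ and all large $n$.
Consequently $\log\zeta(n)=(\log n)^{2+o(1)}$.
Unlike the estimates in Theorems A and B, these two bounds do not match up to a constant in the exponent, and we have not been able to remove the factor $\log\log n$ between them.

The classification of finite simple groups is used only for the first bound of Theorem A, through a result of Guralnick and Robinson \cite{gur-rob}.

\vspace{10pt}

\noindent
\textit{Notation.\/}
Logarithms are to the base $2$ unless a base is shown.
Commutators are left normed, $\gamma_i(G)$ is the $i$th term of the lower central series, and $F(G)$ is the Fitting subgroup.
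Elementary abelian $p$-groups are regarded as vector spaces, and dimension and linear independence always refer to $\F_p$.
We use without mention that $\mnc$ and $\mnca$ do not increase on passing to subgroups, and that $\mnc$ does not increase on passing to quotients.

\section{Preliminary results}

We begin by bounding the number of conjugates of an element in terms of the number of conjugates of cyclic subgroups.
For $p$-groups this was done in \cite{csw1}, but we need it for all finite groups.
The first step concerns metacyclic groups.
Its proof rests on adjusting an element so that it generates a subgroup which meets a given normal cyclic subgroup trivially, as in \cite[Lemma 2.7 and the proof of Theorem 3.3]{FLTT}.

\begin{lem}
\label{metacyclic}
Let $M=\langle z,g\rangle$ be a finite $p$-group with $z^g=z^r$, where $r\equiv 1\pmod p$, and $r\equiv 1\pmod 4$ if $p=2$.
If $g$ induces an automorphism of order $p^t$ on $\langle z\rangle$, then some cyclic subgroup of $M$ has at least $p^t$ conjugates.
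\end{lem}

\begin{proof}
By the conditions on $r$, the element $z^{r-1}$ has order $p^t$.
Also, for $i,j,l\ge 0$ we have
\begin{equation}
\label{power}
(g^jz^i)^{p^l}=g^{jp^l}z^{i\sigma},
\qquad\text{where}\quad
\sigma=1+r^j+\cdots+r^{j(p^l-1)},
\end{equation}
and $\sigma$ is $p^l$ times an integer prime to $p$.
Observe that if $\langle h\rangle\cap\langle z\rangle=1$, then $N_M(\langle h\rangle)=C_M(h)$, because $M'\le\langle z\rangle$.

Let $p^m$ be the order of $g$ modulo $\langle z\rangle$.
Suppose first that $g^{p^m}\in\langle z^{p^m}\rangle$.
By (\ref{power}), some $h=gz^i$ satisfies $h^{p^m}=1$, and then $\langle h\rangle\cap\langle z\rangle=1$.
Since $|\langle z\rangle:C_{\langle z\rangle}(h)|=o(z^{r-1})=p^t$, we are done in this case.

Otherwise $\langle g^{p^m}\rangle=\langle z^{p^l}\rangle\ne 1$ for some $l<m$.
By (\ref{power}), there exists $i$ prime to $p$ such that $h=g^{p^{m-l}}z^i$ satisfies $h^{p^l}=1$.
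Again $\langle h\rangle\cap\langle z\rangle=1$, and now $C_{\langle g\rangle}(h)=C_{\langle g\rangle}(z)$ has index $p^t$ in $\langle g\rangle$.
\end{proof}

\begin{pro}
\label{class sizes}
Let $G$ be a finite group in which every cyclic subgroup has at most $n$ conjugates, and let $x\in G$.
Then $|G:C_G(x)|\le 2n^4$.
If $G$ is a $p$-group, then $|N_G(\langle x\rangle):C_G(x)|\le 2n$, and so $|G:C_G(x)|\le 2n^2$.
\end{pro}

\begin{proof}
Put $N=N_G(\langle x\rangle)$, so that $|G:N|\le n$.
For a prime $q$, let $x_q$ be the $q$-part of $x$, and put $D_q=\langle x_q\rangle/\langle x_q^q\rangle$.
Let $y$ be the product of those $x_q$ for which $N$ acts non-trivially on $D_q$, and let $z=xy^{-1}$.
Note that $y=1$ if $G$ is a $p$-group.

Given $g\in N$, let $y_g$ be the product of those $x_q$ for which $g$ acts non-trivially on $D_q$.
Then $g$ has no non-trivial fixed points on $\langle y_g\rangle$.
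Hence $\langle y_g\rangle\cap\langle g\rangle=1$, and no non-trivial element of $\langle y_g\rangle$ normalizes $\langle g\rangle$.
Thus $o(y_g)\le n$.
Every factor $x_q$ of $y$ occurs in $y_g$ for at least half of the elements $g\in N$.
By averaging $\log o(y_g)$, we get $o(y)\le n^2$, and so $|N:C_N(y)|\le n^2$.

On the other hand, $N$ induces a $q$-group of automorphisms on the Sylow $q$-subgroup of $\langle z\rangle$, for every $q$.
Let $E$ be the group of automorphisms of $\langle z\rangle$ induced by $N$, and let $E_0$ consist of those which fix all elements of order $4$.
Then $|E:E_0|\le 2$ and $E_0$ is cyclic, say induced by $\langle g\rangle$.
The group $\langle z,g\rangle$ is the direct product of the $q$-groups $\langle z_q,g_q\rangle$, and Lemma \ref{metacyclic} applies to each of them.
Hence $\langle z,g\rangle$ has a cyclic subgroup with at least $|E_0|$ conjugates.
It follows that $|N:C_N(z)|\le 2n$, which completes the proof.
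\end{proof}

All our examples are obtained by extending a $p$-group by a group of central automorphisms.
Let $Q$ be a finite $p$-group, let $\pi\colon Q\to X$ be an epimorphism onto an elementary abelian group of dimension $t$, and let $W$ be an elementary abelian subgroup of $Z_0=Z(Q)\cap\ker\pi$ of dimension $w$.
The group $R=\Hom(X,W)$ acts faithfully on $Q$ by $g^\rho=g\,\rho(\pi(g))$, and we put
\[
G(Q,\pi,W)=Q\rtimes R.
\]
We extend $\pi$ to this group by making it trivial on $R$.

\begin{lem}
\label{extension}
Let $G=G(Q,\pi,W)$. Then:
\begin{enumerate}
\item
$|G:Z(G)|\ge p^{tw}$.
\item
If $H\le G$, $\dim\pi(H)=r$ and $|W:W\cap H|=p^d$, then $|G:N_G(H)|\le|Q:Z_0|\,p^{rd}$.
\item
If $h_i=g_i\rho_i$ with $g_i\in Q$ and $\rho_i\in R$, then $[h_1,h_2]\in[g_1,g_2]W$, and $[h_1,\ldots,h_l]=[g_1,\ldots,g_l]$ for $l\ge 3$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds because $R\cap Z(G)=1$.
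We have $[h,\rho]=\rho(\pi(h))$ for $h\in G$ and $\rho\in R$.
Hence $H$ is normalized by all $\rho$ which map $\pi(H)$ into $W\cap H$, and these form a subgroup of index $p^{rd}$ in $R$.
Since $Z_0\le Z(G)$, we get (ii).
Finally, (iii) follows from the facts that $G/W=Q/W\times R$, that $W\le Z(G)$, and that $R$ centralizes $Q'$.
\end{proof}

We will also use the following groups of class at most $2$.
For $V=(\Z/p^a\Z)^t$, let $\Gamma(V)$ be the set $V\times(V\otimes V)$ with the product
\[
(v,\sigma)(v',\sigma')=(v+v',\,\sigma+\sigma'+v\otimes v').
\]
We identify $V\otimes V$ with a central subgroup of $\Gamma(V)$, and then
\begin{equation}
\label{commutator in Gamma}
[(v,\sigma),(v',\sigma')]=v\otimes v'-v'\otimes v.
\end{equation}

Our last preliminary result is a standard fact about algebra groups.
If $J=J_1\oplus\cdots\oplus J_c$ is a finite graded associative $\F_p$-algebra, we write $J_{\ge l}$ for the sum of the components of degree at least $l$.
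Then $1+J$ is a $p$-group of class at most $c$, whose exponent divides $p^c$.

\begin{lem}
\label{leading terms}
Let $H$ be a subgroup of $1+J$ containing elements $h_i\in 1+\xi_i+J_{\ge 2}$, where $\xi_i\in J_1$ for $i=1,\ldots,r$.
If $\lambda$ is a homogeneous Lie polynomial of degree $l$ over $\F_p$, then $\gamma_l(H)$ contains an element of $1+\lambda(\xi_1,\ldots,\xi_r)+J_{\ge l+1}$.
\end{lem}

\begin{proof}
If $a\in J_{\ge i}$ and $b\in J_{\ge j}$, then $[1+a,1+b]\equiv 1+ab-ba$ modulo $J_{\ge i+j+1}$.
This gives the result for Lie monomials, by induction on $l$.
The general case follows, since $(1+a)(1+b)\equiv 1+a+b$ modulo $J_{\ge l+1}$ for $a,b\in J_{\ge l}$.
\end{proof}

\section{Abelian subgroups}

This section is devoted to Theorem A.
The main point is that the action on the dual of an abelian normal subgroup has small orbits, and that this forces chains of centralizers to be short.

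\begin{pro}
\label{chains}
Let $G$ be a finite group with $\mnca(G)\le n$, all of whose conjugacy classes have at most $m$ elements, and let $A$ be an abelian normal subgroup of $G$.
Then both $|G:C_G(A)|$ and $|A:C_A(G)|$ are at most $m^{2\log(mn)}$.
If $G$ is a $p$-group, they are at most $m^{2\log_p(mn)}$.
\end{pro}

\begin{proof}
Put $q=p$ if $G$ is a $p$-group, and $q=2$ otherwise.
Let $\lambda\in\Irr(A)$ have kernel $K$, and let $aK$ generate $A/K$.
Then $N_G(K)\cap C_G(a)$ fixes $\lambda$, so the $G$-orbit of $\lambda$ has at most $mn$ elements.

Suppose that $a_1,\ldots,a_r\in A$ are such that the subgroups $G_0=G$ and $G_i=C_G(a_1,\ldots,a_i)$ form a strictly decreasing chain.
We claim that
\begin{equation}
\label{length}
r\le 2\log_q(mn).
\end{equation}
Let $f_i(\lambda)$ be the logarithm to the base $q$ of the size of the $G_i$-orbit of $\lambda$, and let $\overline{f_i}$ be its average over $\Irr(A)$.
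Fix $i\ge 1$ and $g\in G_{i-1}\smallsetminus G_i$.
The $G_{i-1}$-orbit of $\lambda$ contains the $G_i$-orbits of $\lambda$ and of $\lambda^g$, and so
\[
f_{i-1}(\lambda)\ge\tfrac12\bigl(f_i(\lambda)+f_i(\lambda^g)\bigr).
\]
Since $g$ does not centralize $a_i$, we have $\lambda(a_i)\ne\lambda^g(a_i)$ for at least half of the characters $\lambda$.
For these characters the two $G_i$-orbits are disjoint, because $G_i$ centralizes $a_i$.
Then we may add $1$ to the right-hand side of the last inequality.
Indeed, for $q=2$ this is the inequality between the arithmetic and geometric means, and in a $p$-group it holds because all orbit sizes are powers of $p$.
Now $\lambda\mapsto\lambda^g$ permutes $\Irr(A)$, and consequently $\overline{f_{i-1}}\ge\overline{f_i}+1/2$.
As $\overline{f_0}\le\log_q(mn)$ and $\overline{f_r}\ge 0$, we obtain (\ref{length}).

We can choose such a chain with $G_r=C_G(A)$, and then $|G:C_G(A)|\le m^r$.
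For the other bound, choose $g_1,\ldots,g_r\in G$ such that the subgroups $A_i=C_A(g_1,\ldots,g_i)$ decrease strictly from $A_0=A$ to $A_r=C_A(G)$.
Then $|A:C_A(G)|\le m^r$.
If $b_i\in A_{i-1}\smallsetminus A_i$, then $g_i$ centralizes $b_{i+1},\ldots,b_r$ but not $b_i$.
Thus (\ref{length}) applies to the sequence $b_r,\ldots,b_1$.
\end{proof}

\begin{thm}
Let $G$ be a group with $\mnca(G)\le n$, where $n\ge 2$.
Then $|G:Z(G)|\le n^{190\log n}$.
If $G$ is a finite $p$-group and $n=p^k$, then $|G:Z(G)|\le p^{48k^2}$.
\end{thm}

\begin{proof}
Assume first that $G$ is a finite $p$-group, and let $A$ be a maximal abelian normal subgroup.
Then $C_G(A)=A$ and $C_A(G)=Z(G)$.
By Proposition \ref{class sizes}, we may take $m=p^{3k}$ in Proposition \ref{chains}.
Hence both $|G:A|$ and $|A:Z(G)|$ are at most $p^{24k^2}$.

Now let $G$ be any finite group, and put $F=F(G)$.
In this case we may take $m=n^5$.
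By \cite{gur-rob}, the probability that two elements of $G$ commute is at most $|G:F|^{-1/2}$.
Since this probability is at least $1/m$, we get $|G:F|\le n^{10}$.
Let $A$ be a maximal abelian normal subgroup of $F$, which is self-centralizing in $F$.
We apply Proposition \ref{chains} to the subgroup $A$ of $F$, and to the subgroup $Z(F)$ of $G$.
It shows that each of $|F:A|$, $|A:Z(F)|$ and $|Z(F):Z(G)|$ is at most $n^{60\log n}$.
Thus $|G:Z(G)|\le n^{190\log n}$.

Finally, let $G$ be infinite.
By Eremin's theorem, $G=HZ(G)$ for a finitely generated subgroup $H$, and $H/Z(H)\cong G/Z(G)$ is finite.
Then $Z(H)$ is finitely generated, so it has a torsion-free subgroup $T$ of finite index.
By Schur's theorem $H'$ is finite, whence $T\cap H'=1$.
Therefore two elements of $H$ commute if and only if their images in $H/T$ do.
It follows that $\mnca(H/T)\le n$ and $Z(H/T)=Z(H)/T$, and we apply the finite case to $H/T$.
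\end{proof}

The next example completes the proof of Theorem A.

\begin{exa}
Let $t=\lfloor k/2\rfloor$, and let $X$ and $W$ be elementary abelian of dimension $t$.
Put $Q=\Gamma(X)\times W$, let $\pi\colon Q\to X$ be the natural map, and let $G=G(Q,\pi,W)$.
If $H$ is an abelian subgroup of $G$, then its image in $G/WR\cong\Gamma(X)$ is abelian, and so $\dim\pi(H)\le 1$ by (\ref{commutator in Gamma}).
Since $|Q:Z_0|\le p^t$, Lemma \ref{extension} gives $\mnca(G)\le p^{2t}\le p^k$ and $|G:Z(G)|\ge p^{t^2}$.
\end{exa}

\section{Bounded class}

In this section we prove Theorem B, starting with the upper bound.
For this we need an abelian normal subgroup of much smaller index than the one provided by Proposition \ref{chains}.

\begin{lem}
\label{abelian subgroup}
Let $G$ be a finite $p$-group with $\sbr(G)\le k$, where $k\ge 1$.
Then $G$ has an abelian normal subgroup of index at most $p^{32k}$.
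\end{lem}

\begin{proof}
Every $\chi\in\Irr(G)$ is induced from a linear character $\lambda$ of a subgroup $M$.
Put $K=\ker\lambda$ and $L=N_G(K)\cap N_G(M)$, so that $|G:L|\le p^{2k}$.
Since $\lambda^L$ is irreducible, the inertia group of $\lambda$ in $L$ is $M$.
Hence the normal cyclic subgroup $M/K$ of $L/K$ is self-centralizing, and $|L:M|\le 2p^k$ by Proposition \ref{class sizes}.
Thus $\chi(1)\le p^{4k}$.

By a theorem of Isaacs and Passman (see \cite[Theorem 12.26]{isa1}), a finite nilpotent group whose character degrees are at most $b$ has an abelian subgroup of index at most $b^4$.
By a theorem of Chermak and Delgado (see \cite[Theorem 1.41]{isa2}), a finite group with an abelian subgroup of index $i$ has a characteristic abelian subgroup of index at most $i^2$.
The result follows.
\end{proof}

\begin{thm}
For every $c\ge 2$ there is a constant $\beta_c$ such that, if $G$ is a finite $p$-group of class at most $c$ with $\sbr(G)\le k$, where $k\ge 1$, then $\log_p|G:Z(G)|\le\beta_c\,k^{2-1/(c+1)}$.
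\end{thm}

\begin{proof}
Put $\kappa=32k$, and let $A$ be an abelian normal subgroup of index at most $p^\kappa$.
It suffices to bound $|A:C_A(G)|$.

Choose a chain $G=G_0>G_1>\cdots>G_r=A$ in which $G_i\trianglelefteq G_{i-1}$, and $G_{i-1}/G_i$ is cyclic of order
\[
p^{e_i}=\exp(G_{i-1}/G_{i-1}'A).
\]
Let $x_i$ generate $G_{i-1}$ modulo $G_i$.
Then $G=\langle A,x_1,\ldots,x_r\rangle$ and $e_1+\cdots+e_r\le\kappa$.
We claim that
\begin{equation}
\label{exponent}
\exp[A,x_i]\le p^{ce_i}.
\end{equation}
To see this, put $A_0=A$ and $A_l=[A_{l-1},G_{i-1}]$, so that $A_c=1$.
For $a\in A_{l-1}$, the map $g\mapsto[a,g]A_{l+1}$ is a homomorphism from $G_{i-1}$ to the abelian group $A_l/A_{l+1}$, and is trivial on $A$.
Hence the exponent of $A_l/A_{l+1}$ divides $p^{e_i}$ for all $l\ge 1$, which proves (\ref{exponent}).

Now let $e\le\kappa$ be a power of $2$, and put $\delta=(\kappa/e)^{1/(c+1)}\ge 1$ and $u=\lceil\delta\rceil\le 2\delta$.
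There are at most $\kappa/e=\delta^{c+1}$ indices $i$ with $e\le e_i<2e$.
We split the corresponding elements $x_i$ into at most $2\delta^c$ blocks, each with at most $u$ elements.

Let $H$ be the subgroup generated by one block.
Since $H$ has class at most $c$, its subgroup $H\cap A$ can be generated by $u+u^2+\cdots+u^c\le cu^c$ elements.
If $a\in N_A(H)$ and $x_i$ lies in the block, then $[a,x_i]$ is an element of $H\cap A$, of order at most $p^{2ce}$ by (\ref{exponent}).
So there are at most $p^{2c^2eu^c}$ possibilities for it, and these commutators together determine $a$ modulo $C_A(H)$.
As $|A:N_A(H)|\le p^k$, we get
\[
\log_p|A:C_A(H)|\le k+2c^2eu^{c+1}\le k+2^{c+2}c^2\kappa\le 2^{c+3}c^2\kappa.
\]
Finally, $C_A(G)$ is the intersection of the subgroups $C_A(H)$ over all blocks and all values of $e$.
The total number of blocks is at most
\[
2\sum_{j\ge 0}(\kappa/2^j)^{c/(c+1)}\le 6\kappa^{c/(c+1)}.
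\]
Hence $\log_p|A:C_A(G)|\le 6\cdot 2^{c+3}c^2\kappa^{2-1/(c+1)}$, as desired.
\end{proof}

We turn to the lower bounds.
By Lemma \ref{extension}, the group $G(Q,\pi,W)$ has small subgroup breadth provided that every subgroup with a large image in $X$ contains almost all of $W$.
The following proposition, which is also the basis of Theorem C, shows how to arrange this.
The linear maps are chosen by a counting argument, in the spirit of Ol'shanskii's construction \cite{ols} of $p$-groups with small abelian subgroups.

\begin{pro}
\label{construction}
Let $P$ be a group of order $p^\kappa>1$ whose exponent divides $p^e$.
Let $\pi\colon P\to X$ be an epimorphism onto an elementary abelian group of dimension $t$, and let $Y$ be an elementary abelian subgroup of $Z(P)\cap\ker\pi$.
Suppose that the integers $u\ge 2$ and $s\ge 0$ satisfy
\begin{equation}
\label{hypothesis}
|\gamma_3(H)\cap Y|\ge p^s
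\quad
\text{for every $H\le P$ with $\dim\pi(H)\ge u$.}
\end{equation}
Then for every positive integer $w\le s+u(u-1)/4$ there is a finite $p$-group $G$ such that
\[
\sbr(G)\le 17\kappa+et+uw
\qquad\text{and}\qquad
|G:Z(G)|\ge p^{tw}.
\]
If $P$ has class at most $c$, where $c\ge 2$, then so has $G$.
\end{pro}

\begin{proof}
Put $V=(\Z/p^{e+1}\Z)^t$, and identify $V/pV$ with $X$ and $p^e(V\otimes V)$ with $X\otimes X$.
Let
\[
P^*=\{(g,(v,\sigma))\in P\times\Gamma(V)\mid\pi(g)=v+pV\}.
\]
Then $Y^*=Y\times(X\otimes X)$ is an elementary abelian central subgroup of $P^*$.

Let us say that $\mathbf g=(g_1,\ldots,g_r)\in P^r$ is \emph{admissible\/} if $r\ge u$ and the elements $x_i=\pi(g_i)$ are linearly independent.
To such a tuple we attach the subspace
\[
S(\mathbf g)=\bigl(\gamma_3(\langle g_1,\ldots,g_r\rangle)\cap Y\bigr)\times
\langle x_i\otimes x_j-x_j\otimes x_i\mid i<j\rangle
\]
of $Y^*$.
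By (\ref{hypothesis}), we have $\dim S(\mathbf g)\ge s+r(r-1)/2\ge w+r^2/8$.

Let $W$ be elementary abelian of dimension $w$, and choose a linear map $\theta\colon Y^*\to W$ uniformly at random.
There are at most $p^{dw}$ subspaces of codimension $d$ in $W$.
So the probability that $\theta(S(\mathbf g))$ has codimension at least $d$ is at most
\[
p^{dw-d\dim S(\mathbf g)}\le p^{-dr^2/8}.
\]
For $d=\lceil 16\kappa/r\rceil$, this is at most $p^{-2\kappa r}$.
There are at most $p^{\kappa r}$ admissible tuples of length $r$, and $\sum_{r\ge 2}p^{-\kappa r}<1$.
Hence we can fix $\theta$ in such a way that
\begin{equation}
\label{codimension}
r\cdot\dim\bigl(W/\theta(S(\mathbf g))\bigr)\le 16\kappa
\end{equation}
for every admissible tuple $\mathbf g$ of every length $r$.

Now let $Q$ be the quotient of $P^*\times W$ by the central subgroup $\{(y,\theta(y)^{-1})\mid y\in Y^*\}$.
Then $W$ embeds in $Z(Q)$, and the image in $Q$ of an element $y\in Y^*$ is $\theta(y)$.
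Also, $\pi$ induces an epimorphism $Q\to X$ which is trivial on $W$, and which we still call $\pi$.
Put $G=G(Q,\pi,W)$.
The assertions about $|G:Z(G)|$ and about the class follow from (i) and (iii) of Lemma \ref{extension}.
Since $Z_0$ contains $W$ and the image of $V\otimes V$, we have
\[
|Q:Z_0|\le|P^*:V\otimes V|=p^{\kappa+et}.
\]

Let $H\le G$, and put $r=\dim\pi(H)$ and $p^d=|W:W\cap H|$.
By (ii) of Lemma \ref{extension}, it only remains to prove that $rd\le\max\{uw,16\kappa\}$.
This is clear if $r<u$, so assume that $r\ge u$.
Choose $h_1,\ldots,h_r\in H$ whose images $x_1,\ldots,x_r$ in $X$ are independent.
Modulo $WR$, each $h_i$ is the image of some $g_i^*=(g_i,(v_i,\sigma_i))\in P^*$, and $\mathbf g=(g_1,\ldots,g_r)$ is admissible.

By (iii) of Lemma \ref{extension}, a commutator of length at least $3$ in the $h_i$ is the image of the same commutator in the $g_i^*$.
The latter has trivial component in $\Gamma(V)$.
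Hence $H$ contains the image of $\gamma_3(\langle g_1,\ldots,g_r\rangle)\times 1$.
Similarly, $[h_i,h_j]^{p^e}$ is the image of
\[
[g_i^*,g_j^*]^{p^e}=(1,\,x_i\otimes x_j-x_j\otimes x_i),
\]
where we use that $W^p=1$, that $P^{p^e}=1$, and (\ref{commutator in Gamma}).
Thus $\theta(S(\mathbf g))\le H$, and $rd\le 16\kappa$ by (\ref{codimension}).
\end{proof}

The groups $P$ to which we apply this proposition come from skew polynomial rings.
Let $\F$ be the field with $p^f$ elements, and let $\F[\tau]$ be the ring of polynomials in $\tau$ subject to $\tau a=a^p\tau$ for $a\in\F$.
If $\lambda=\sum\lambda_{i_1\ldots i_l}T_{i_1}\cdots T_{i_l}$ is a homogeneous polynomial of degree $l$ over $\F_p$ in non-commuting variables, then
\[
\lambda(a_1\tau,\ldots,a_r\tau)=\lambda\{a_1,\ldots,a_r\}\,\tau^l,
\]
where
\[
\lambda\{a_1,\ldots,a_r\}=\sum\lambda_{i_1\ldots i_l}\,a_{i_1}a_{i_2}^p\cdots a_{i_l}^{p^{l-1}}.
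\]
We say that $(a_1,\ldots,a_r)$ is \emph{$c$-free\/} if $\lambda\{a_1,\ldots,a_r\}\ne 0$ for every non-zero homogeneous $\lambda$ of degree $c$.

\begin{lem}
\label{free tuples}
Let $f$ be sufficiently large in terms of $c$, and put $j=\lfloor f^{1/(c+1)}\rfloor$ and $t=\lfloor f/8\rfloor$.
Then $\F$ has a subspace $X$ of dimension $t$ such that any $2j$ independent elements of $X$ include $j$ elements which form a $c$-free tuple.
\end{lem}

\begin{proof}
We may assume that $j^c+c\le f/2$ and $f\ge 16$.
Let $(a_1,\ldots,a_i)$ be $c$-free, with $0\le i<j$.
We claim that $(a_1,\ldots,a_i,x)$ fails to be $c$-free for at most $p^{f/2}$ elements $x\in\F$.
If $i=0$, only $x=0$ is excluded.
Let $i\ge 1$, and let $\lambda\ne 0$ be homogeneous of degree $c$ in $i+1$ variables.
Then $\lambda\{a_1,\ldots,a_i,x\}$ is a polynomial in $x$ of degree less than $p^c$.
Choose $I\subseteq\{1,\ldots,c\}$ such that some monomial of $\lambda$ has $T_{i+1}$ exactly in the positions of $I$, and let $\lambda_I$ be the sum of all such terms of $\lambda$.
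Put $N=\sum_{l\in I}p^{l-1}$, and note that $N$ determines $I$.
The coefficient of $x^N$, multiplied by $a_1^N$, is $\lambda_I\{a_1,\ldots,a_i,a_1\}$.
This is not zero, because $\lambda_I(T_1,\ldots,T_i,T_1)\ne 0$ and $(a_1,\ldots,a_i)$ is $c$-free.
Hence each of the at most $p^{j^c}$ polynomials $\lambda$ excludes at most $p^c$ values of $x$, and the claim follows.

Choose a linear map $\iota\colon\F_p^t\to\F$ uniformly at random.
It sends any fixed $2j$ independent vectors to independent, uniformly distributed elements of $\F$.
We go through these elements in order, keeping an element if it extends the tuple kept so far to a $c$-free tuple, and we stop when $j$ elements have been kept.
If this procedure fails, at least $j$ elements have been rejected.
By the claim, this has probability at most $2^{2j}p^{-fj/2}$.
There are at most $p^{fj/4}$ choices for the $2j$ vectors, so the probability of some failure is at most $(4p^{-f/4})^j\le 1/4$.
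The probability that $\iota$ is not injective is at most $p^{t-f}<1/2$.
So we can take $X$ to be the image of a suitable $\iota$.
\end{proof}

Now we can finish the proof of Theorem B.

\begin{thm}
For every $c\ge 2$ there exist $\alpha_c>0$ and $k_c$ such that, for all primes $p$ and all $k\ge k_c$, there is a finite $p$-group $G$ of class at most $c$ with $\sbr(G)\le k$ and $\log_p|G:Z(G)|\ge\alpha_c\,k^{2-1/(c+1)}$.
\end{thm}

\begin{proof}
Put $f=\lfloor k/(20c)\rfloor$.
If $c=2$, we apply Proposition \ref{construction} with $P=X$ elementary abelian of dimension $f$, $Y=1$, $e=1$, $s=0$, $u=\lceil f^{1/3}\rceil$ and $w=\lfloor u(u-1)/4\rfloor$.
Since $uw\le 2f$, we get $\sbr(G)\le 20f\le k$.
Also, $tw\ge f^{5/3}/5$ for large $f$.

Let now $c\ge 3$, and let $j$, $t$ and $X$ be as in Lemma \ref{free tuples}.
Consider the graded algebra $J=\F[\tau]\tau/\F[\tau]\tau^{c+1}$, and the subgroups
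\[
P=1+X\tau+J_{\ge 2}
\qquad\text{and}\qquad
Y=1+J_c
\]
of $1+J$.
Let $\pi\colon P\to X$ be given by the coefficient of $\tau$.
Then $P$ has class at most $c$ and order at most $p^{cf}$, and we may take $e=c$.

If $H\le P$ and $\dim\pi(H)\ge 2j$, then $\pi(H)$ contains a $c$-free tuple of length $j$.
The Lie monomials $[T_{i_1},\ldots,T_{i_c}]$ with $i_1<\cdots<i_c\le j$ are linearly independent.
So Lemma \ref{leading terms} shows that the subgroup $\gamma_c(H)$ of $\gamma_3(H)\cap Y$ has dimension at least $\binom jc$.
Thus Proposition \ref{construction} applies with $u=2j$ and $w=s=\binom jc$.
Since $uw\le 2j^{c+1}\le 2f$, we get $\sbr(G)\le 18cf+2f\le k$.
On the other hand, for large $f$ the product $tw$ is at least a positive multiple of $f^{1+c/(c+1)}$, with a factor depending only on $c$.
\end{proof}

\section{Unbounded class}

In this final section we prove Theorem C.
We need a group $P$ in which $Y$ accounts for a fixed proportion of $\log|P|$, and such that (\ref{hypothesis}) holds with $u$ an absolute constant and $s$ comparable to $\dim Y$.
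We obtain it from block triangular matrices over $\F[\tau]$.

Throughout the section, $f$ is an even integer larger than a suitable absolute constant, $\F$ is the field with $p^f$ elements, and
\[
l_0=\lceil 2\log f\rceil,\qquad c=45\,l_0,\qquad t=\lfloor f/8\rfloor.
\]
By Witt's formula, the Lie polynomials of degree $l\ge l_0$ in $T_1,T_2$ form a space of dimension at least $(2^l-2^{l/2+1})/l\ge 2^{l/2}\ge f$.
For $l_0\le l\le c$, we fix a subspace $L_l$ of this space of dimension $f/2$.

Every homogeneous non-commutative polynomial $\lambda$ of degree at least $2$ can be uniquely written as
\[
\lambda=\sum_{i,j}T_i\,\lambda_{ij}\,T_j.
\]
The lexicographically least monomial of a non-zero homogeneous Lie polynomial is a Lyndon word (see \cite[Theorems 4.9 and 5.1]{reu}).
A Lyndon word of length at least $2$ in the letters $T_1<T_2$ begins with $T_1$ and ends with $T_2$.
Therefore $\mu_{12}\ne 0$ for every non-zero $\mu\in L_l$.

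\begin{lem}
\label{pairs}
There is a subspace $X$ of $\F$ of dimension $t$ such that $\mu_{12}\{x,y\}\ne 0$ whenever $x,y\in X$ are independent, $l_0\le l\le c$, and $0\ne\mu\in L_l$.
\end{lem}

\begin{proof}
Distinct monomials of $\mu_{12}$ give rise to distinct monomials of $\mu_{12}\{x,y\}$, since the exponent of $x$, written in base $p$, records the positions of $T_1$.
Hence $\mu_{12}\{x,y\}$ is a non-zero polynomial in $x$ and $y$, of total degree less than $p^c$.
It vanishes at a random point of $\F^2$ with probability at most $p^{c-f}$.

Choose a linear map $\iota\colon\F_p^t\to\F$ uniformly at random.
There are at most $p^{f/4}$ independent pairs in $\F_p^t$, and at most $cp^{f/2}$ polynomials $\mu$.
So the probability that some $\mu_{12}$ vanishes at the image of some independent pair is at most $cp^{c-f/4}$, which is less than $1/2$ for large $f$.
Since $\iota$ is injective with probability greater than $1/2$, we are done.
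\end{proof}

Let $J$ be the algebra of all $21\times 21$ matrices of the form
\[
\begin{pmatrix}
0&\mathbf a&\mathbf w\\
0&b&\mathbf a'\\
0&0&0
\end{pmatrix}
\]
with diagonal blocks of sizes $10$, $1$ and $10$, and with entries in $\F[\tau]\tau/\F[\tau]\tau^{c+1}$.
It is graded by the degree in $\tau$.
The matrices in which only the corner $\mathbf w$ may be non-zero form a graded ideal $I$, with $IJ=JI=0$.
For $1\le l\le c$, we have $\dim J_l=121f$ and $\dim J_l/I_l=21f$.

For $x\in\F$, let $\mathbf m(x)$ be the column with entries $x,x^p,\ldots,x^{p^9}$, and put
\[
\xi(x)=
\begin{pmatrix}
0&\mathbf m(x)&0\\
0&x&\mathbf m(x)^{\mathsf T}\\
0&0&0
\end{pmatrix}\tau\in J_1.
\]
The map $\xi$ is $\F_p$-linear and injective.
With $X$ as in Lemma \ref{pairs}, we define
\[
P=1+\xi(X)+J_{\ge 2}
\qquad\text{and}\qquad
Y=1+I_{\ge 2},
\]
and we let $\pi\colon P\to X$ send $1+\xi(x)+J_{\ge 2}$ to $x$.
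Then $Y$ is an elementary abelian subgroup of $Z(P)\cap\ker\pi$, and
\begin{equation}
\label{orders}
|P|\le p^{121fc},\qquad|P:Y|\le p^{21fc}.
\end{equation}

\begin{pro}
\label{large subgroups}
If $H\le P$ and $\dim\pi(H)\ge 10$, then $|\gamma_3(H)\cap Y|\ge p^{fc}$.
\end{pro}

\begin{proof}
Let $x_1,\ldots,x_{10}\in\pi(H)$ be independent, and fix $l$ with $l_0\le l\le c$.
Let $M$ and $M'$ be the matrices whose $i$th columns are $\mathbf m(x_i)$ and $\mathbf m(x_i^{p^{l-1}})$, respectively.
Both are invertible, since they are Moore matrices of independent elements \cite[Lemma 3.51]{lid-nie}.

The corner of the product $\xi(x_{i_1})\cdots\xi(x_{i_l})$ is
\[
\mathbf m(x_{i_1})\;x_{i_2}^p\cdots x_{i_{l-1}}^{p^{l-2}}\;
\mathbf m(x_{i_l}^{p^{l-1}})^{\mathsf T}\,\tau^l.
\]
Consequently, if $\lambda$ is homogeneous of degree $l$ in $T_1,\ldots,T_{10}$, then the corner of $\lambda(\xi(x_1),\ldots,\xi(x_{10}))$ is $M\Lambda(M')^{\mathsf T}\tau^l$, where $\Lambda$ is the matrix with entries
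\[
\Lambda_{ij}=\lambda_{ij}\{x_1,\ldots,x_{10}\}^p.
\]
We apply this to the Lie polynomials
\[
\lambda=\sum_{1\le i<j\le 10}\mu^{(i,j)}(T_i,T_j),
\qquad\text{with $\mu^{(i,j)}\in L_l$.}
\]
For $i<j$, the only summand which can contain monomials beginning with $T_i$ and ending with $T_j$ is $\mu^{(i,j)}(T_i,T_j)$.
Hence $\Lambda_{ij}=\mu^{(i,j)}_{12}\{x_i,x_j\}^p$.
By Lemma \ref{pairs}, we have $\Lambda\ne 0$ unless all the $\mu^{(i,j)}$ are zero.
Thus the values $\lambda(\xi(x_1),\ldots,\xi(x_{10}))$ form a subspace of $J_l$ of dimension $45f/2$.

By Lemma \ref{leading terms}, all these values are leading terms of elements of $\gamma_l(H)\le\gamma_3(H)$.
Adding over $l$, we obtain
\[
\log_p|\gamma_3(H)|\ge\frac{45f}{2}\,(c-l_0)=22fc.
\]
Since $|P:Y|\le p^{21fc}$ by (\ref{orders}), the result follows.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Proposition \ref{large subgroups}, we can apply Proposition \ref{construction} to $P$ with $u=10$, $w=s=fc$ and $e=c$.
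In view of (\ref{orders}), the resulting group $G$ satisfies
\[
\sbr(G)\le(17\cdot 121+1+10)fc\le 2100fc
\]
and
\[
\log_p|G:Z(G)|\ge tfc\ge\frac{(fc)^2}{9c}.
\]
Given a sufficiently large $k$, let $f$ be the largest even integer for which $2100fc\le k$, where $c=45\lceil 2\log f\rceil$.
Then $fc\ge k/4200$ and $c\le 135\log k$.
Hence $\sbr(G)\le k$ and $\log_p|G:Z(G)|\ge\alpha k^2/\log k$ for an absolute constant $\alpha>0$.
\end{proof}

\end{document}
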